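\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Unbounded uniformization of Gromov hyperbolic spaces]{A short proof of the unbounded uniformization of Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou, Ponnusamy and Rasila proved that unbounded locally compact uniform spaces, up to quasisimilarity, correspond bijectively to proper geodesic Gromov hyperbolic spaces that are roughly starlike from a boundary point, up to bilipschitz maps respecting that point. We give a short proof which uses only textbook facts. Uniformity of the deformed spaces is obtained by bisecting a curve, and quasisymmetry by integrating a differential inequality along one ray. No appeal is made to the Gehring--Hayman theorem, the stability of quasigeodesics, PQ-isometric maps or weak quasisymmetry. The argument also yields an absolute uniformity constant in the sharp range $\kappa\delta\le\log 2$ of the deformation parameter.
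\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

The ball and the half-space models of $\mathbb H^n$ both arise from the hyperbolic metric by a conformal change. For the ball, the density decays exponentially with the distance from a point. For the half-space, that distance is replaced by a Busemann function. Both constructions make sense in the hyperbolic spaces of Gromov \cite{Gr87}, where the role of the model is played by a metric version of the uniform domains of Martio and Sarvas \cite{MS78}. The first construction was carried out by Bonk, Heinonen and Koskela.

\begin{thm}[{\cite[Theorem 1.1]{BHK}}]
Conformal deformation and passage to the quasihyperbolic metric induce mutually inverse bijections between proper geodesic roughly starlike Gromov hyperbolic spaces, up to bilipschitz maps, and bounded locally compact uniform spaces, up to quasisimilarities.
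\end{thm}

The second construction is due to Butler \cite{Bu1} and, independently, to Zhou, Ponnusamy and Rasila \cite{ZPR}. See \cite{AJ} for an extension to length spaces and \cite{Z26} for recent applications. Our purpose is to give short proofs of the two theorems of \cite{ZPR}. The first is \cite[Theorem 1.2]{ZPR}, which we obtain in the following more precise form.

\begin{thm}\label{thm-unif}
Let $X$ be a proper geodesic $\delta$-hyperbolic space with at least two points in its Gromov boundary, and let $\kappa>0$ satisfy $\kappa\delta\le\log2$. Then the deformation $X_\kappa$ of $X$ by the density \eqref{density} is an unbounded locally compact $A$-uniform space, where $A$ is an absolute constant.
\end{thm}

The number $\log 2$ cannot be increased; see Remark \ref{rem-sharp}. The main result is \cite[Theorem 1.5]{ZPR}. To state it, call $(X,\xi)$ a \emph{starlike pair} if $X$ is a proper geodesic Gromov hyperbolic space which is roughly starlike with respect to $\xi\in\partial_\infty X$. A bilipschitz map of pairs $f:(X,\xi)\to(X',\xi')$ is required to satisfy $f(\xi)=\xi'$.

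\begin{thm}\label{thm-main}
The deformation $(X,\xi)\mapsto X_\kappa$ induces a bijection from the bilipschitz classes of starlike pairs onto the quasisimilarity classes of unbounded locally compact uniform spaces. Its inverse is induced by passage to the quasihyperbolic metric.
\end{thm}

\begin{rem}
The condition $f(\xi)=\xi'$ is implicit in the statement in \cite{ZPR}. It is imposed, and called essential, in Section 5 of that paper; compare Remark \ref{rem-mark} below. We also recover the quantitative statements about maps proved there, and the rough starlikeness of an unbounded uniform space with respect to every point of its Gromov boundary.
\end{rem}

The proof in \cite{ZPR} draws on several substantial results. From \cite{BHK} it takes the Gehring--Hayman theorem, the hyperbolicity of uniform spaces and the identification of their boundaries. It also uses the stability of quasigeodesics, the theorem that quasi-isometries are strongly PQ-isometric \cite[Theorem 4.4.1]{BuSc}, and V\"ais\"al\"a's theorem that weak quasisymmetry implies quasisymmetry in quasiconvex spaces. For general hyperbolic spaces, \cite{Bu1} and \cite{AJ} likewise depend on a Gehring--Hayman theorem. We quote none of these results. There are three simplifications.
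\begin{enumerate}
\item The lower bound for the deformed metric, previously deduced from the Gehring--Hayman theorem, follows in a few lines by bisection (Lemma \ref{lem-bisect}).
\item One observation (Lemma \ref{lem-pass}) gives the hyperbolicity of a uniform space, its point at infinity and its rough starlikeness. The analysis of arc points and annulus points disappears.
\item The two separate proofs of quasisymmetry in \cite{ZPR} are replaced by one statement about uniform spaces (Lemma \ref{lem-maps}). Its proof compares arc lengths along a ray and gives a power control function directly.
\end{enumerate}

Several of the ideas have earlier sources. The bisection is modelled on Frink's chain lemma \cite{Fr}, \cite[Lemma 2.2.5]{BuSc}, and on the usual proof of \cite[Proposition III.H.1.6]{BrHa}. Lemma \ref{lem-GO} is the theorem of Gehring and Osgood \cite{GO} in its known form for quasigeodesics, see \cite[Theorem 2.10]{BHK} and \cite{Vai99}; we include a short proof. Our deduction of hyperbolicity from it, Lemma \ref{lem-back}, and the easy half of Lemma \ref{lem-maps} follow the corresponding arguments in \cite[Chapters 3 and 4]{BHK}. The closest predecessors of the other half of Lemma \ref{lem-maps} say that quasihyperbolically bilipschitz maps between uniform spaces are quasim\"obius. This is due to V\"ais\"al\"a \cite{Vai99} for domains in Banach spaces, and to Butler \cite{Bu2}, who uses uniformization, for metric spaces.

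Section \ref{sec-2} contains the definitions and the estimates for uniform spaces. Section \ref{sec-3} treats hyperbolicity and rough starlikeness. Theorems \ref{thm-unif} and \ref{thm-main} are proved in Sections \ref{sec-4} and \ref{sec-5}, respectively.

\section{Preliminaries}\label{sec-2}

\subsection{Notation}
The minimum and maximum of $s$ and $t$ are written $s\wedge t$ and $s\vee t$. We write $s\lesssim t$ if $s\le Ct$, where $C$ depends only on the data of the statement at hand, and $s\asymp t$ if $s\lesssim t\lesssim s$.

\subsection{Metric geometry}
Let $(X,d)$ be a metric space. The length of a curve $\gamma$ is $\ell(\gamma)$, its part between $u$ and $v$ is $\gamma[u,v]$, and $[x,y]$ stands for any geodesic from $x$ to $y$. The space is \emph{proper} if closed balls are compact. A sequence $\{x_n\}$ \emph{tends to infinity} in $(X,d)$ if $d(o,x_n)\to\infty$ for some $o\in X$.

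Suppose that $X$ is quasiconvex, that is, any $x,y$ are joined by a curve of length at most a fixed multiple of $d(x,y)$. If $\rho:X\to(0,\infty)$ is continuous, the infimum of $\int_\gamma\rho\,ds$ over rectifiable curves from $x$ to $y$ defines the \emph{deformation} of $d$ by $\rho$. It is a length metric with the same topology as $d$, and its length element is $\rho\,ds$; see \cite[Chapter 2 and Appendix]{BHK}.

Let $(\Omega,d)$ be locally compact and incomplete, with completion $\overline\Omega$. Put $\partial\Omega=\overline\Omega\setminus\Omega$ and $d(x)=\dist(x,\partial\Omega)$; this is positive by local compactness. For $A\ge1$, an arc $\gamma$ from $x$ to $y$ is \emph{$A$-uniform} if
\[
\ell(\gamma)\le A\,d(x,y)\quad\text{and}\quad \ell(\gamma[x,z])\wedge\ell(\gamma[z,y])\le A\,d(z)\ \text{ for all }z\in\gamma .
\]
The second inequality is the \emph{cone condition}. The space $\Omega$ is \emph{$A$-uniform} if any two points are joined by such an arc. In particular, all our uniform spaces are locally compact. The \emph{quasihyperbolic metric} $k$ is the deformation of $d$ by $1/d(\cdot)$, and $\ell_k$ is the corresponding length. We also put
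\[
j(x,y)=\log\Big(1+\frac{d(x,y)}{d(x)\wedge d(y)}\Big).
\]
The following estimates are standard, cf.\ \cite[Chapter 2]{BHK}.

\begin{lem}\label{lem-basic}
Let $\Omega$ be $A$-uniform and let $\gamma$ be a rectifiable curve from $x$ to $y$. Then
\begin{gather}
\log\Big(1+\frac{\ell(\gamma)}{d(x)\wedge d(y)}\Big)\le\ell_k(\gamma),\label{length}\\
\Big|\log\frac{d(x)}{d(y)}\Big|\le j(x,y)\le k(x,y)\le 6A^2j(x,y).\label{jk}
\end{gather}
If $k(x,y)\le R$, then, with constants depending on $A$ and $R$,
\begin{equation}\label{local}
d(y)\asymp d(x)\quad\text{and}\quad d(x,y)\asymp d(x)\,k(x,y).
\end{equation}
The space $(\Omega,k)$ is proper and geodesic.
\end{lem}

\begin{proof}
If $z\in\gamma$ lies at arc length $s$ from $x$, then $d(z)\le d(x)+s$. Integration and symmetry give \eqref{length}, and hence $j\le k$. If $\gamma$ is $A$-uniform and $s\le\ell(\gamma)/2$, then $d(x)+s\le d(z)+2s\le3A\,d(z)$. So each half of $\gamma$ has quasihyperbolic length at most
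\[
3A\log\Big(1+\frac{A\,d(x,y)}{d(x)\wedge d(y)}\Big)\le3A^2j(x,y).
\]
The first inequality in \eqref{jk} is the triangle inequality, and \eqref{local} follows from \eqref{jk}. By \eqref{local}, a $k$-Cauchy sequence is $d$-Cauchy and stays away from $\partial\Omega$. Thus $(\Omega,k)$ is a complete locally compact length space, and it is proper and geodesic by the Hopf--Rinow theorem.
\end{proof}

An arc $\gamma$ in $\Omega$ is a \emph{$\lambda$-quasigeodesic}, $\lambda\ge1$, if $\ell_k(\gamma[u,v])\le\lambda k(u,v)$ for all $u,v\in\gamma$.

\begin{lem}\label{lem-GO}
In an $A$-uniform space, every $\lambda$-quasigeodesic $\gamma$ joining two points $x,y$ is $B$-uniform, where $B=B(A,\lambda)$.
\end{lem}

\begin{proof}
Parametrize $\gamma$ on $[0,T]$ by quasihyperbolic length, and put $h(t)=d(\gamma(t))$ and $a=6A^2\lambda$. The length of $\gamma|_{[s,t]}$ is $\int_s^th$, so \eqref{jk} gives
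\begin{equation}\label{growth}
\big(e^{(t-s)/a}-1\big)\big(h(s)\wedge h(t)\big)\le\int_s^th\qquad(s\le t).
\end{equation}
Fix $t$. Reversing $\gamma$ if necessary, assume that the maximum of $h$ is attained in $[t,T]$. Let $H=\max_{[0,t]}h$, and let $t_1$ be the first point of $[t,T]$ with $h(t_1)=H$. Then $h\le H$ on $[0,t_1]$. Apply \eqref{growth} on $[s,t_1]$ and use $e^v-1\ge ve^{v/2}$ for $v\ge0$. This gives
\[
h(s)\le aHe^{-(t_1-s)/(2a)}\qquad(0\le s\le t_1).
\]
Choosing $s\le t$ with $h(s)=H$, we find that $e^{t_1-t}\le a^{2a}$, and so $H\le a^{2a}h(t)$ by \eqref{jk}. Integrating in $s$ instead, we find that $\int_0^th\le2a^2H$. Hence the cone condition holds with $B_0=2a^{2a+2}$.

Let $r=d(x,y)$. To bound $\ell(\gamma)$ we may assume that $\ell(\gamma)>2r$. Take $u,v\in\gamma$ with $\ell(\gamma[x,u])=\ell(\gamma[v,y])=r$. Then $d(u,v)\le3r$ and $m:=d(u)\wedge d(v)\ge r/B_0$. Since $\ell_k(\gamma[u,v])\le a\,j(u,v)$, inequality \eqref{length} yields
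\[
\ell(\gamma)-2r\le m\big((1+3r/m)^a-1\big)\le3a(1+3B_0)^{a-1}r.\qedhere
\]
\end{proof}

\subsection{Quasisimilarity maps}
For a map $f:(X,d)\to(X',d')$ we write $x'=f(x)$. Bilipschitz maps are understood to be onto. Let $\theta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $f$ is \emph{$\theta$-quasisymmetric} if $d(x,y)\le t\,d(x,z)$ implies $d'(x',y')\le\theta(t)d'(x',z')$. In that case $f$ and $f^{-1}$ preserve bounded sets, and $f$ extends to a $\theta$-quasisymmetric homeomorphism of the completions; see \cite[Chapter 10]{He}.

\begin{defn}
A homeomorphism $f:\Omega\to\Omega'$ of uniform spaces is a \emph{quasisimilarity} with data $(\theta,\lambda,\tau)$, where $\lambda\ge1$ and $0<\tau<1$, if
\begin{enumerate}[(QS-1)]
\item $f$ is $\theta$-quasisymmetric;
\item each $x\in\Omega$ admits $c_x>0$ such that $\lambda^{-1}c_xd(y,z)\le d'(y',z')\le\lambda c_xd(y,z)$ for all $y,z$ in the ball $B(x,\tau d(x))$.
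\end{enumerate}
\end{defn}

\section{Gromov hyperbolic spaces}\label{sec-3}

\subsection{Gromov hyperbolicity}
Put $(x|y)_w=\frac12\big(d(x,w)+d(y,w)-d(x,y)\big)$. A space $X$ is \emph{$\delta$-hyperbolic} if
\[
(x|y)_w\ge(x|z)_w\wedge(z|y)_w-\delta\qquad\text{for all }x,y,z,w\in X.
\]
The \emph{Gromov boundary} $\partial_\infty X$ consists of the sequences with $(x_n|x_m)_w\to\infty$, two of them being identified if $(x_n|y_n)_w\to\infty$. For $\xi\in\partial_\infty X$, the number $(x|\xi)_w$ is the infimum of $\liminf(x|y_n)_w$ over $\{y_n\}\in\xi$. For a bilipschitz map $f$, the equation $f(\xi)=\xi'$ means that $\{x_n\}\in\xi$ if and only if $\{x_n'\}\in\xi'$.

We use four basic facts, for which see \cite[Chapter III.H]{BrHa} and \cite[Sections 2 and 5]{Vai05}. In the last three, $X$ is proper, geodesic and $\delta$-hyperbolic.
\begin{enumerate}[(G1)]
\item A geodesic space is hyperbolic if and only if it satisfies the \emph{Rips condition}: each side of a geodesic triangle lies within a fixed distance of the union of the other two. The two constants depend only on each other.
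\item $(x|y)_w\le\dist(w,[x,y])\le(x|y)_w+2\delta$.
\item If $\{y_n\}\in\xi$, all limit points of $(x|y_n)_w$ lie between $(x|\xi)_w$ and $(x|\xi)_w+\delta$. Moreover, $\{x_n\}\in\xi$ if and only if $(x_n|\xi)_w\to\infty$.
\item Each point of $X$ is joined to each point of $\partial_\infty X$ by a geodesic ray, and any two distinct points of $\partial_\infty X$ are joined by a geodesic line.
\end{enumerate}

\subsection{Busemann functions}
Let $X$ be proper, geodesic and $\delta$-hyperbolic, and let $\sigma$ be a geodesic ray from $o\in X$ to $\xi\in\partial_\infty X$. The \emph{Busemann function}
\[
b(x)=\lim_{t\to\infty}\big(d(x,\sigma(t))-t\big)
\]
is $1$-Lipschitz and vanishes at $o$. Put $(x|y)_b=\frac12\big(b(x)+b(y)-d(x,y)\big)$. This is the limit of $(x|y)_{\sigma(t)}-t$, and therefore
\begin{equation}\label{b-hyp}
(x|y)_b\ge(x|z)_b\wedge(z|y)_b-\delta .
\end{equation}
Also $-(o|x)_b=\lim_{t\to\infty}(x|\sigma(t))_o$, so (G3) gives
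\begin{equation}\label{b-xi}
\{x_n\}\in\xi\iff(o|x_n)_b\to-\infty .
\end{equation}

\begin{rem}
In \cite{ZPR} the function $(\xi|o)_x-(\xi|x)_o$ is used instead. Since $d(x,\sigma(t))-t=(\sigma(t)|o)_x-(\sigma(t)|x)_o$, it differs from $b$ by at most $\delta$, by (G3). When $\kappa\delta\le\log2$, the two deformed metrics thus agree up to a factor $2$. This affects only the numerical constants in our theorems.
\end{rem}

\subsection{Rough starlikeness}
The space $X$ is \emph{$K$-roughly starlike} with respect to $\xi\in\partial_\infty X$ if each point of $X$ is within distance $K$ of a geodesic line with one end at $\xi$.

In the rest of this section $\Omega$ is $A$-uniform. Geodesics and Gromov products refer to $k$, while $\ell$ refers to $d$. By Lemma \ref{lem-GO}, geodesics are $B$-uniform with $B=B(A)$.

\begin{lem}\label{lem-pass}
If $c\ge1$ and $d(x,z)\le c\,\big(d(z)\wedge d(x,y)\big)$, then $\dist_k(z,[x,y])\le C(A,c)$.
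\end{lem}

\begin{proof}
We may assume that $r=d(x,z)>0$. Take $u\in[x,y]$ with $\ell([x,u])=r/(2c)$, which is at most half the length of $[x,y]$. Then $d(u)\ge r/(2cB)$, $d(z)\ge r/c$ and $d(u,z)\le2r$. Now apply \eqref{jk}.
\end{proof}

\begin{thm}\label{thm-qh}
Let $\Omega$ be an unbounded $A$-uniform space.
\begin{enumerate}
\item The space $(\Omega,k)$ is $\delta$-hyperbolic with $\delta=\delta(A)$.
\item There is a point $\xi_\Omega\in\partial_\infty(\Omega,k)$ whose representatives are exactly the sequences tending to infinity in $(\Omega,d)$.
\item The space $(\Omega,k)$ is $K$-roughly starlike with respect to every $\omega\in\partial_\infty(\Omega,k)$, with $K=K(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Consider a geodesic triangle with vertices $x,y,w$, and let $z\in[x,y]$. We may assume that $r:=\ell([x,z])\le\ell([z,y])$. Then $r\le Bd(z)$ and $2r\le Bd(x,y)$. If $d(x,w)\ge r/B$, Lemma \ref{lem-pass} applies to $z$ and $[x,w]$ with $c=B$. Otherwise $d(w,z)\le2r$ and $d(w,y)\ge r/B$, and it applies to $z$ and $[w,y]$ with $c=2B$. This is the Rips condition.

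(2) Fix $o\in\Omega$. If some $u\in[x,y]$ has $k(o,u)\le R$, then the cone condition and \eqref{jk} give
\[
d(o,x)\wedge d(o,y)\le d(o,u)+Bd(u)\le(1+B)e^Rd(o).
\]
By (G2), it follows that $(x|y)_o\to\infty$ as $d(o,x)\wedge d(o,y)\to\infty$. So all sequences tending to infinity represent one point $\xi_\Omega$. Let $\{y_n\}$ be such a sequence. If $\{x_n\}$ has a $d$-bounded subsequence, then $(x_n|y_n)_o$ is bounded along it, by (G2) and Lemma \ref{lem-pass} with $z=o$. Hence $\{x_n\}\notin\xi_\Omega$.

(3) Fix $z\in\Omega$ and $\{w_n\}\in\omega$. Let $x_n$ converge to a point of $\partial\Omega$ with $d(x_n,z)\le2d(z)$, and let $y_n$ tend to infinity. For large $n$, Lemma \ref{lem-pass} applies to $z$ and $[x_n,y_n]$ with $c=2$. By the Rips condition, one of $[x_n,w_n]$ and $[y_n,w_n]$ then passes within $k$-distance $K=K(A)$ of $z$. Call it $\gamma_n$, and parametrize it towards $w_n$ by $k$-length with $k(z,\gamma_n(0))\le K$.

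The $k$-distances from $z$ to $x_n$, $y_n$ and $w_n$ tend to $\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of $\gamma_n$ converges to a geodesic line $\gamma$ with $k(z,\gamma(0))\le K$. For $t\ge0$ and large $n$ we have $(\gamma_n(t)|w_n)_z\ge t-K$. By (G3), $(\gamma(t)|\omega)_z\ge t-K-\delta$, and so $\gamma$ ends at $\omega$.
\end{proof}

\section{Uniformization of Gromov hyperbolic spaces}\label{sec-4}

Let $X$ and $\kappa$ be as in Theorem \ref{thm-unif}, and let $b$ be the Busemann function of a ray from $o$ to $\xi\in\partial_\infty X$. We denote by $X_\kappa=(X,d_\kappa)$ the deformation of $X$ by
\begin{equation}\label{density}
\rho(x)=e^{-\kappa b(x)},
\end{equation}
and by $\ell_\kappa$ its length. Geodesics refer to the original metric $d$. At arc length $s$ from $x$ along any curve, $\rho$ lies between $\rho(x)e^{-\kappa s}$ and $\rho(x)e^{\kappa s}$. Integration gives
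\begin{equation}\label{harnack}
\rho(x)\big(1-e^{-\kappa d(x,y)}\big)\le\kappa d_\kappa(x,y)\le\kappa\ell_\kappa([x,y])\le\rho(x)\big(e^{\kappa d(x,y)}-1\big).
\end{equation}
Put
\[
q(x,y)=e^{-\kappa(x|y)_b}=\big(\rho(x)\rho(y)e^{\kappa d(x,y)}\big)^{1/2}.
\]
Because $b$ is $1$-Lipschitz,
\begin{equation}\label{q-rho}
\rho(z)\le q(x,y)\le\rho(x)e^{\kappa d(x,y)}\qquad\text{for }z\in[x,y].
\end{equation}
By \eqref{b-hyp} and the assumption $e^{\kappa\delta}\le2$,
\begin{equation}\label{q-ultra}
q(x,y)\le2\big(q(x,z)\vee q(z,y)\big)\qquad\text{for all }x,y,z\in X.
\end{equation}

\begin{lem}\label{lem-bisect}
If $\kappa d(x,y)>1$, then $q(x,y)\le4e\,\kappa d_\kappa(x,y)$.
\end{lem}

\begin{proof}
Let $\gamma_0$ be a rectifiable curve from $x$ to $y$. Given a subcurve $\gamma_n$ with endpoints $x_n,y_n$, cut it into two halves of equal $\ell_\kappa$-length. By \eqref{q-ultra}, one of them, $\gamma_{n+1}$, satisfies $q(x_n,y_n)\le2q(x_{n+1},y_{n+1})$. Thus the ratio $q(x_n,y_n)/\ell_\kappa(\gamma_n)$ is nondecreasing in $n$.

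Since $\rho$ has a positive minimum on $\gamma_0$, there is a first $n\ge1$ with $\kappa d(x_n,y_n)\le1$. Let $p$ be the endpoint that $\gamma_n$ inherits from $\gamma_{n-1}$. Apply \eqref{q-rho} to the endpoints of $\gamma_n$, and \eqref{harnack} to those of $\gamma_{n-1}$. As $1-e^{-1}>1/2$, we get
\[
q(x_n,y_n)\le e\rho(p)\le2e\,\kappa\ell_\kappa(\gamma_{n-1})=4e\,\kappa\ell_\kappa(\gamma_n).
\]
Hence $q(x,y)\le4e\,\kappa\ell_\kappa(\gamma_0)$. Take the infimum over $\gamma_0$.
\end{proof}

\begin{lem}\label{lem-cone}
For every geodesic $[x,y]$ and every $z\in[x,y]$,
\[
\kappa\big(\ell_\kappa([x,z])\wedge\ell_\kappa([z,y])\big)\le4\rho(z)\quad\text{and}\quad\kappa\ell_\kappa([x,y])\le8q(x,y).
\]
\end{lem}

\begin{proof}
We have $q(x,z)q(z,y)=\rho(z)q(x,y)$. By \eqref{q-ultra}, the smaller factor on the left, say $q(x,z)$, is at most $2\rho(z)$. Squaring gives $\rho(x)e^{\kappa d(x,z)}\le4\rho(z)$, and the first inequality follows from \eqref{harnack}. For the second, let $z$ bisect the $\ell_\kappa$-length of $[x,y]$ and use \eqref{q-rho}.
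\end{proof}

\subsection{Proof of Theorem \ref{thm-unif}}
The space $X_\kappa$ is homeomorphic to $X$, hence locally compact. By the two lemmas, $\kappa d_\kappa(o,x)\asymp q(o,x)$ if $\kappa d(o,x)>1$. For the remaining $x$, both quantities are at most $e$. So \eqref{b-xi} becomes
\begin{equation}\label{infinity}
\{x_n\}\in\xi\iff\{x_n\}\text{ tends to infinity in }X_\kappa .
\end{equation}
In particular, $X_\kappa$ is unbounded.

By (G4) there are geodesic lines with one end at $\xi$. Let $\gamma$ be any such line, with $\gamma(-\infty)=\xi$, and let $z=\gamma(0)$. By \eqref{infinity}, $\ell_\kappa(\gamma|_{[-n,0]})\to\infty$. Lemma \ref{lem-cone}, applied to $\gamma|_{[-n,n]}$, then shows that $\kappa\ell_\kappa(\gamma|_{[0,\infty)})\le4\rho(z)$. Thus $\{\gamma(n)\}$ is $d_\kappa$-Cauchy, and it has no limit in $X$. So $X_\kappa$ is incomplete, and the distance $d_\kappa(z)$ from $z$ to $\partial X_\kappa$ satisfies
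\begin{equation}\label{upper}
\kappa d_\kappa(z)\le4\rho(z)\quad\text{if $z$ lies on a geodesic line with one end at $\xi$.}
\end{equation}
Since $X$ is proper, a sequence converging to a point of $\partial X_\kappa$ tends to infinity in $(X,d)$. Therefore \eqref{harnack} gives
\begin{equation}\label{lower}
\rho(z)\le\kappa d_\kappa(z)\quad\text{for all }z\in X.
\end{equation}

By \eqref{lower} and Lemma \ref{lem-cone}, every geodesic $[x,y]$ satisfies the cone condition in $X_\kappa$ with constant $4$. If $\kappa d(x,y)\le1$, then $\ell_\kappa([x,y])\le e\,d_\kappa(x,y)$ by \eqref{harnack}. Otherwise $\ell_\kappa([x,y])\le32e\,d_\kappa(x,y)$ by the two lemmas. Hence $X_\kappa$ is $32e$-uniform.\qed

\begin{rem}\label{rem-sharp}
The plane $\mathbb H^2$ is $\log2$-hyperbolic \cite{NS}, and its critical exponent is known to be $\kappa=1$; see \cite{Bu1,RSZ}. Indeed, in the upper half-plane with $\xi=\infty$ and $o=i$, the deformed length element is $(\operatorname{Im}z)^{\kappa-1}|dz|$ and $\kappa d_\kappa(z)=(\operatorname{Im}z)^\kappa$. So the quasihyperbolic metric of $X_\kappa$ is $\kappa$ times the hyperbolic metric. For $\kappa>1$ we have $d_\kappa(i,n+i)\le2/\kappa$ for all $n$, and \eqref{jk} fails for every $A$. Thus the range in Theorem \ref{thm-unif} is sharp.
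\end{rem}

\section{Uniformization and quasihyperbolization}\label{sec-5}

\noindent\textbf{Outline of the proof.}
By Lemma \ref{lem-basic} and Theorem \ref{thm-qh}, each unbounded uniform space $\Omega$ determines a starlike pair
\[
\mathcal Q(\Omega)=\big((\Omega,k),\xi_\Omega\big).
\]
Lemma \ref{lem-back} will show that every starlike pair is bilipschitz to one of this form. Lemma \ref{lem-maps} will show that $\mathcal Q$ is well defined and injective on classes.

\subsection{Auxiliary lemmas}

\begin{lem}\label{lem-back}
In the setting of Section \ref{sec-4}, suppose that $X$ is $K$-roughly starlike with respect to $\xi$. Then the quasihyperbolic metric $k_\kappa$ of $X_\kappa$ satisfies
\[
\tfrac15e^{-\kappa K}\kappa\,d\le k_\kappa\le\kappa\,d,
\]
and the identity is a bilipschitz map of pairs $(X,\xi)\to\mathcal Q(X_\kappa)$.
\end{lem}

\begin{proof}
Given $x$, choose $z$ with $d(x,z)\le K$ on a line with one end at $\xi$. By \eqref{lower}, \eqref{harnack} and \eqref{upper},
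\[
\rho(x)\le\kappa d_\kappa(x)\le\kappa d_\kappa(x,z)+4\rho(z)\le5e^{\kappa K}\rho(x).
\]
The length element of $k_\kappa$ is $\rho(x)\,ds/d_\kappa(x)$, so the inequalities follow. The marked points correspond by \eqref{infinity} and Theorem \ref{thm-qh}(2).
\end{proof}

\begin{lem}\label{lem-maps}
For a homeomorphism $f:\Omega\to\Omega'$ between unbounded $A$-uniform spaces, the following are equivalent:
\begin{enumerate}
\item $f$ is a quasisimilarity with data $(\theta,\lambda,\tau)$;
\item $f:(\Omega,k)\to(\Omega',k')$ is $M$-bilipschitz and $f(\xi_\Omega)=\xi_{\Omega'}$.
\end{enumerate}
The data in each condition depend only on $A$ and the data in the other.
\end{lem}

\begin{proof}
Assume (1). Since $f$ and $f^{-1}$ preserve bounded sets, $f(\xi_\Omega)=\xi_{\Omega'}$ by Theorem \ref{thm-qh}(2). The extension of $f$ to $\overline\Omega$ maps $\partial\Omega$ onto $\partial\Omega'$. Given $x$, use connectedness to choose $y$ with $d(x,y)=\tau d(x)/2$. Every $a\in\partial\Omega$ has $d(x,y)\le d(x,a)$, and some $a\in\partial\Omega$ has $d(x,a)\le(4/\tau)d(x,y)$. Thus (QS-1) and (QS-2) give
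\[
d'(x')\asymp d'(x',y')\asymp c_xd(x).
\]
By (QS-2) again, $\ell_{k'}(f\circ\gamma)\asymp\ell_k(\gamma)$ for curves $\gamma$ in a small neighborhood of $x$. By subdivision this holds for all curves, and (2) follows.

Now assume (2). If $k(x,y)\vee k(x,z)\le R$, then \eqref{local}, used in both spaces, gives
\begin{equation}\label{similar}
d'(y',z')\asymp\frac{d'(x')}{d(x)}\,d(y,z),
\end{equation}
with constants depending on $A$, $M$ and $R$. By \eqref{jk}, this includes (QS-2) with $\tau=1/2$.

To prove (QS-1), fix $x$ and a quasihyperbolic geodesic ray $\gamma$ from $x$ to $\xi_\Omega$. Both $\gamma$ and $f\circ\gamma$ are $M^2$-quasigeodesics, and both have infinite length by Theorem \ref{thm-qh}(2). We shall use nothing else about these rays, so the situation is symmetric in $f$ and $f^{-1}$. Parametrize $\gamma$ by $d$-length, and define a homeomorphism of $[0,\infty)$ by
\[
\varphi(r)=\ell\big(f\circ\gamma|_{[0,r]}\big).
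\]
All constants below depend only on $A$ and $M$.

\smallskip
\emph{Claim 1. There is $C\ge1$ such that $\varphi(tr)\le(t^C\vee t^{1/C})\varphi(r)$ for all $t,r>0$.}

Let $u=\gamma(r)$. Lemma \ref{lem-GO}, applied to long initial arcs of $\gamma$, gives $r\lesssim d(u)$. In fact,
\[
r\asymp d(u)\big(1\wedge k(x,u)\big).
\]
If $k(x,u)\le1$, this follows from \eqref{local}, because $r\asymp d(x,u)$ by Lemma \ref{lem-GO}. Otherwise some $v\in\gamma[x,u]$ has $k(v,u)=1$, and $r\ge d(v,u)\asymp d(u)$. In the same way,
\[
\varphi(r)\asymp d'(u')\big(1\wedge k'(x',u')\big).
\]
By \eqref{similar}, $\varphi$ is locally Lipschitz, with derivative comparable to $d'(u')/d(u)$. Since $k'(x',u')\asymp k(x,u)$, we conclude that
\[
\frac{d\varphi}{dr}\asymp\frac{\varphi(r)}{r}\qquad\text{for almost every }r>0.
\]
Integrating the derivative of $\log\varphi$ between $r$ and $tr$ proves the claim.

\smallskip
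\emph{Claim 2. For all $y\ne x$ we have $d'(x',y')\asymp\varphi(d(x,y))$.}

Let $r=d(x,y)$ and $u=\gamma(r)$. On a quasihyperbolic geodesic $\alpha$ from $x$ to $y$, choose $v,w$ with $d(x,v)=r/3$ and $d(x,w)=2r/3$. Both $\alpha$ and $f\circ\alpha$ are uniform arcs by Lemma \ref{lem-GO}. The points $u,v,w$ therefore have distance $\gtrsim r$ from $\partial\Omega$, while their mutual distances are at most $2r$. By \eqref{jk}, their mutual quasihyperbolic distances are $\lesssim1$. As $d(v,w)\ge r/3$, estimate \eqref{similar} gives $d'(v',u')\lesssim d'(v',w')$. Hence, by Lemma \ref{lem-GO},
\[
\varphi(r)\lesssim d'(x',u')\lesssim d'(x',v')+d'(v',w')\lesssim\ell(f\circ\alpha)\lesssim d'(x',y').
\]
The same argument for $f^{-1}$ and the ray $f\circ\gamma$ gives $\varphi^{-1}(d'(x',y'))\lesssim r$. By Claim 1, $d'(x',y')\lesssim\varphi(r)$, which proves Claim 2.

\smallskip
If $d(x,y)\le t\,d(x,z)$, the two claims yield $d'(x',y')\lesssim(t^C\vee t^{1/C})\,d'(x',z')$. This is (QS-1).
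\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
By Lemma \ref{lem-maps}, two unbounded uniform spaces $\Omega$ and $\Omega'$ are quasisimilar if and only if the pairs $\mathcal Q(\Omega)$ and $\mathcal Q(\Omega')$ are bilipschitz equivalent. So $\mathcal Q$ induces an injective map on classes.

Let $(X,\xi)$ be a starlike pair. Then $X$ contains a geodesic line, so $\partial_\infty X$ has at least two points. By Theorem \ref{thm-unif} and Lemma \ref{lem-back}, $X_\kappa$ is an unbounded uniform space and $\mathcal Q(X_\kappa)$ is bilipschitz equivalent to $(X,\xi)$. Hence the induced map is bijective, and its inverse sends the class of $(X,\xi)$ to that of $X_\kappa$, for every admissible choice of $b$ and $\kappa$.\qed

\begin{rem}
The same two lemmas give the quantitative statements of \cite[Section 5]{ZPR}. An $M$-bilipschitz map between $K$-roughly starlike pairs is a quasisimilarity $X_\kappa\to X'_{\kappa'}$ with data depending only on $M$, $K$, $\kappa$ and $\kappa'$. For an unbounded $A$-uniform space, the identity $\Omega\to(\Omega,k)_\kappa$ is a quasisimilarity with data depending only on $A$ and $\kappa$.
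\end{rem}

\begin{rem}\label{rem-mark}
The marked point cannot be dropped from the correspondence. The M\"obius map $z\mapsto(z+i)/(z-i)$ takes the uniform domain $\{\operatorname{Im}z>0\}\setminus\{i\}$ onto the uniform domain $\{|z|>1\}$. Like every M\"obius map between proper subdomains of the plane, it is $2$-bilipschitz in the quasihyperbolic metrics \cite{GP}. But the two domains are not quasisimilar, since only one of them has a bounded boundary.
\end{rem}

\end{document}
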